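\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sX}{\mathsf X}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sT}{\mathsf T}
\newcommand{\one}{\mathbf 1}

\title{Mixing for Damped Stochastic Wave Equations under Rank-One L\'evy Forcing: Symmetry Is the Only Obstruction}
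\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the cubic wave equation on the three-dimensional torus, with weak or strong damping, driven by a L\'evy process through finitely many real-analytic profiles. We prove that the equation is always mixing on the space of states that share the Euclidean symmetries of the profiles. No condition is imposed on the rank, the amplitude, or the size of the nonlinearity. In particular, a single scalar noise whose profile has no symmetry yields a unique invariant measure on the whole energy space. This noise may be any symmetric L\'evy process with a finite fourth moment that is not compound Poisson. Under an exponential moment the rate is stretched exponential, and it is exponential if the damping is strong or the noise is Brownian. The proof shows that state-dependent Lie brackets generate an algebra of functions preserved by the Laplacian, and that such an algebra separates generic points up to isometries.
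\end{abstract}

\section{Introduction}

This paper concerns the damped wave equation on $\T^3=\R^3/2\pi\mathbb Z^3$,
\begin{equation}\label{eq:wave}
\dd(\partial_tu)+\bigl(\Gamma\partial_tu+Au+a\Pi u^3\bigr)\dd t=Q\,\dd L_t,
\qquad \Gamma=\gamma_0+\gamma_1A,
\end{equation}
where $a>0$, $\gamma_0,\gamma_1\ge0$ and $\gamma_0+\gamma_1>0$. Here $L$ is a L\'evy process in $\R^m$, and $Qy=\sum_{j\le m}y_jq_j$ with real-analytic profiles $q_j\in H$, not all zero. We treat two standard models together.
\begin{enumerate}
\item[(I)] $H$ is the zero-mean subspace of $L^2(\T^3)$, $\Pi$ is the orthogonal projection onto $H$, $A=-\Delta$, and $\gamma_1>0$.
\item[(II)] $H=L^2(\T^3)$, $\Pi=I$, and $A=1-\Delta$. This includes the weakly damped case $\gamma_1=0$.
\end{enumerate}

The basic question is which operators $Q$ determine the long-time statistics of \eqref{eq:wave}. We show that every $Q$ without symmetry does so, even when its rank is one.

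Zhang and Huang \cite{ZH} studied model (I), with more general nonlinearities, when a subordinated Brownian motion acts on the first $m$ eigenfunctions. They obtained unique ergodicity under a balance condition, which they verified for the cubic term when $m$ is large and $a$ is small. They also treated small $a$ at any rank by synchronous coupling, and they discuss an earlier result of Li for Gaussian forcing. For weak damping, Martirosyan \cite{Mar} proved exponential mixing with nondegenerate white noise and subcubic growth. Liu and Lu \cite{LL} recently obtained a spectral gap for the three-dimensional damped cubic equation with degenerate Gaussian noise. The hypoelliptic theory for parabolic equations is due to Hairer and Mattingly \cite{HM06,HM11}; see \cite{KNS} for bounded noise and \cite{PZZ} for subordinated Brownian motion. To our knowledge, no earlier work on the wave equation reaches rank one without a smallness assumption, or describes the outcome for arbitrary analytic profiles.

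Rank one is out of reach of the usual saturation argument \cite{GHM,HM11}, which produces new directions by multiplying known ones. Starting from one profile $q$, it produces only functions of $q$, and these are constant on surfaces. New directions must therefore come from the Laplacian. However, the Laplacian enters the brackets only together with the unknown solution, as in $Aq+3au^2q$. A second difficulty is that a general L\'evy process has no Gaussian structure, and its L\'evy measure may be purely atomic.

The proof consists of three parts. First, we cancel the dependence on $u$ by taking brackets between state-dependent vector fields. This yields an algebra of functions preserved by $\Delta$. Second, we show that generic points which such an algebra does not separate are exchanged by a Euclidean isometry. Third, we turn the resulting density statement into a coupling, by moving finitely many jump times or Brownian coordinates. The algebraic step needs smooth solutions, and for this we use the smoothness of stationary states.

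We turn to the results. Regard functions on $\T^3$ as periodic functions on $\R^3$, and define the symmetry group of the forcing by
\[
G=\bigl\{(\sigma,\varsigma)\in\operatorname{Isom}(\R^3)\times\{\pm1\}:\ q_j\circ\sigma=\varsigma q_j\text{ for all }j\bigr\}.
\]
We call $G$ \emph{trivial} if it contains only the translations by $2\pi\mathbb Z^3$, with sign $+1$. Let $H_G$ be the space of $u\in H$ such that $u\circ\sigma=\varsigma u$ for all $(\sigma,\varsigma)\in G$. Set $\HH=D(A^{1/2})\times H$ and $\HH_G=\HH\cap(H_G\times H_G)$. Let $P_t$ be the Markov semigroup of $Z_t=(u,\partial_tu)(t)$, and let $\|\cdot\|_{\rm BL}$ be the dual bounded-Lipschitz norm.

\begin{theorem}[Mixing in the symmetry class]\label{thm:main}
Let $L$ satisfy Assumption~\ref{ass:L}. Then $\HH_G$ is invariant and carries exactly one invariant measure $\mu_*$. For every $R>0$,
\begin{equation}\label{eq:conv}
\sup_{z\in\HH_G,\ \|z\|\le R}\|P_t^*\delta_z-\mu_*\|_{\rm BL}\longrightarrow0\qquad(t\to\infty),
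\end{equation}
and $P_t$ has the e-property on $\HH_G$. The measure $\mu_*$ is carried by smooth functions. Its image under every continuous linear surjection $\HH_G\to\R^N$ has a density.
\end{theorem}

\begin{theorem}[Rates]\label{thm:rate}
Suppose in addition that $\E e^{c|L_1|}<\infty$ for some $c>0$.
\begin{enumerate}
\item[(a)] The supremum in \eqref{eq:conv} is at most $C_R\exp(-c't^{1/6})$.
\item[(b)] If $\gamma_1>0$, or if $L$ is a Brownian motion, then
$\|P_t^*\delta_z-\mu_*\|_{\rm BL}\le C(1+\|z\|^4)e^{-c't}$ for all $z\in\HH_G$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Symmetry criterion]\label{cor:crit}
Under Assumption~\ref{ass:L}, the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is trivial.
\item[(ii)] There is a unique invariant measure on $\HH$, and it is not carried by a proper closed subspace.
\end{enumerate}
In this case $\HH_G=\HH$.
\end{corollary}

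\begin{corollary}[One scalar noise]\label{cor:one}
For $m=1$ and
\[
q_1(x)=\cos x_1+\cos(x_1+x_2)+\cos(x_1+x_2+x_3)+\cos(2x_1+1),
\]
Theorems~\ref{thm:main} and \ref{thm:rate} hold on all of $\HH$, for every $a>0$.
\end{corollary}

The noise of \cite{ZH} satisfies our assumptions. Thus, for the cubic nonlinearity, their balance condition can be replaced by the absence of symmetry, and the convergence is then exponential.

Several questions remain. When $G$ is nontrivial, we do not decide whether there are further invariant measures outside $\HH_G$. This does occur for the Navier--Stokes equations \cite{HS}. Compound Poisson noise is not covered, and we do not claim that the exponent $1/6$ is optimal.

Some ingredients are adapted from earlier work. Non-adapted polynomials in the noise were studied in \cite{BM,HM11}, and variation of jump times goes back to \cite{CP}. The second identity in \eqref{eq:br1} is the symmetric product of mechanical control theory \cite{LM}. The link between algebras preserved by $\Delta$ and equidistant foliations was developed for spheres in \cite{MR}. Combining a dense control range with compactness of the linearization is the mechanism of \cite{KNS,CXZ,LLL}. The last step for Theorem~\ref{thm:rate}(b) is the weak Harris argument of \cite{HMS}.

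Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:inv} treats existence and smoothness of invariant measures. Section~\ref{sec:brackets} contains the bracket computation and the rigidity lemma. Section~\ref{sec:control} constructs the coupling. The main results are proved in Section~\ref{sec:erg}.

\section{Setting, assumptions, and noise}\label{sec:setting}

All functions are real-valued. The letters $c,C$ denote positive constants whose values may vary.

\subsection{Phase space and linear flow}
In both models $A\ge1$. Write $(\cdot,\cdot)$ for the $L^2$ product. For $z=(u,v)$, put
\[
\bA z=(v,-Au-\Gamma v),\quad \cN(z)=(0,-a\Pi u^3),\quad \sX=\bA+\cN,\quad \bQ y=(0,Qy),\quad \bB=\bA\bQ.
\]
For a small fixed $\delta>0$, we use on $\HH$ the equivalent Hilbert norm
\[
\|z\|^2=(Au,u)+(v,v)+2\delta(u,v)+\delta(\Gamma u,u).
\]
Let $\HH^s$ be the space with norm $\|z\|_s=\|(A^{s/2}u,A^{s/2}v)\|$, and set $\HH^\infty=\bigcap_s\HH^s$ and $\HH_G^\infty=\HH^\infty\cap\HH_G$. Along the linear flow $S(t)=e^{t\bA}$,
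\[
\tfrac12\tfrac{\dd}{\dd t}\|z\|^2=-(\Gamma v,v)+\delta(v,v)-\delta(Au,u)\le-2\kappa\|z\|^2
\]
for some $\kappa>0$. Hence $\|S(t)\|\le e^{-2\kappa t}$ on every $\HH^s$. Since $H^1\subset L^6$, the map $\cN$ is a continuous cubic polynomial on $\HH$. We call $Z$ a solution of \eqref{eq:wave} if $Y=Z-\bQ L$ is a continuous mild solution of
\begin{equation}\label{eq:Y}
\dot Y=\bA Y+\cN(Y)+\bB L_t.
\end{equation}

The heat semigroup is convolution on $\R^3$ with a radial kernel, so it preserves the closed subspace $H_G$. Thus $H_G$ reduces $A$, and its smooth elements are dense. If $u\in H_G\cap H^1$, then $u^3$ has the symmetries in $G$. So does its mean, which is the limit of its heat flow. Therefore $S(t)$ and $\cN$ preserve $\HH_G$, and $\bQ$ takes values in $\HH^\infty_G$.

\subsection{L\'evy forcing}
Let $\Sigma$ be the Gaussian covariance of $L$ and $\nu$ its L\'evy measure.

\begin{assumption}\label{ass:L}
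The process $L$ is symmetric, $\E|L_1|^4<\infty$, and one of the following holds.
\begin{enumerate}
\item[(B)] $\Sigma$ is positive definite.
\item[(J)] There is $c_0>0$ such that $\nu\{y:|n\cdot y|\ge c_0|y|\}=\infty$ for every unit vector $n$.
\end{enumerate}
\end{assumption}

For $m=1$, the alternative says exactly that $L$ is not compound Poisson. Condition (J) holds whenever $\nu$ is infinite and rotation invariant, as in \cite{ZH}. By considering rational intervals and a countable dense set of directions, we see that under (J), almost surely,
\begin{equation}\label{eq:jumps}
\text{for every unit $n$, the times of jumps with $|n\cdot\Delta L_t|\ge\tfrac{c_0}2|\Delta L_t|>0$ are dense.}
\end{equation}

\subsection{Lyapunov functional and well-posedness}
Set $V(z)=\frac12\|z\|^2+\frac a4\int u^4\,\dd x$.

\begin{proposition}\label{prop:wp}
For every c\`adl\`ag path $L$ with $L_0=0$ and every $z\in\HH$, there is a unique global solution. It stays in $\HH_G$ if $z\in\HH_G$. If $z\in\HH^\infty$, then $Y$ is locally Lipschitz in every $\HH^s$, and $\dot Y=\sX(Z)$ almost everywhere. There are $\beta\in(0,1)$ and $C$ such that, with
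\[
\zeta_n=C\sup_{t\le1}\bigl(|L_{n+t}-L_n|^2+|L_{n+t}-L_n|^4\bigr),
\]
one has
\begin{equation}\label{eq:energy}
V(Z_{n+1})\le\beta V(Z_n)+\zeta_n,\qquad \sup_{[n,n+1]}V(Z_t)\le C\bigl(V(Z_n)+\zeta_n\bigr).
\end{equation}
Two solutions with the same forcing satisfy
\begin{equation}\label{eq:lip}
\|Z_t-Z'_t\|\le\|z-z'\|\exp\Bigl\{C\int_0^t\bigl(V(Z_s)+V(Z_s')\bigr)\dd s\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|\cN(z)-\cN(z')\|\le C(\|z\|^2+\|z'\|^2)\|z-z'\|$. This gives local existence and uniqueness in $\HH$ and in $\HH_G$, and also \eqref{eq:lip}. Computing on spectral projections of $Y$ and passing to the limit, we obtain
\[
\tfrac{\dd}{\dd t}V(Y)\le-2\kappa\|Y\|^2-\delta a\!\int\! u^4+\|Y\|\,\|\bB L\|+a(u^3,QL)
\le-cV(Y)+C(|L|^2+|L|^4).
\]
This proves global existence. It also proves \eqref{eq:energy}, because $V(Y+\bQ y)\le(1+\epsilon)V(Y)+C_\epsilon|y|^2$. Regularity propagates by induction, using $\|u^3\|_{H^1}\le C\|u\|_{H^1}^2\|u\|_{H^2}$ and $\|u^3\|_{H^k}\le C\|u\|^3_{H^k}$ for $k\ge2$.
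\end{proof}

In particular, $P_t$ is Feller. The variables $\zeta_n$ are independent, identically distributed and integrable. Put $\Xi=\sum_{j\ge0}\beta^j\zeta_j$. By \eqref{eq:energy}, for every $t$ the variable $V(Z_t)$ is stochastically dominated by $C(V(z)+\Xi)$. Likewise, under any $P_1$-invariant measure, $V$ is stochastically dominated by $\Xi$.

\section{Smoothing estimates and the existence of invariant measures}\label{sec:inv}

\begin{lemma}\label{lem:smooth}
Let $s\in\{0,\frac12,1,\dots\}$ and $M_s=1+\zeta_0+\sup_{t\le1}\|Z_t\|_s$. Then
\[
\sup_{t\le1}\|Z_t-S(t)z\|_{s+1/2}\le C_sM_s^7.
\]
\end{lemma}

\begin{proof}
The linear response $Z^L_t=\bQ L_t+\int_0^tS(t-r)\bB L_r\dd r$ is bounded by $C(1+\zeta_0)$ in every Sobolev norm. It remains to estimate $\int_0^tS(t-r)\cN(Z_r)\dd r$. For $s\ge1$, use that $H^{1+s}$ is an algebra. For $s=\frac12$, use
\[
\|u^3\|_{H^1}\le C\|u\|^2_{L^{12}}\|u\|_{W^{1,3}}\le C\|u\|^3_{H^{3/2}}.
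\]

Let $s=0$ and $\gamma_1>0$. For a large eigenvalue $\lambda$ of $A$, one root of $r^2+(\gamma_0+\gamma_1\lambda)r+\lambda$ is bounded and the other is comparable to $-\lambda$. For $t\le1$, the two multipliers of $f\mapsto S(t)(0,f)$ are therefore $O(\lambda^{-1})$ and $O(\lambda^{-1}+e^{-c\lambda t})$. Hence $\|S(t)(0,f)\|_{1/2}\le Ct^{-1/4}\|f\|_{L^2}$, which suffices.

Let $s=0$ and $\gamma_1=0$. We use the Strichartz inequality \cite{GV}
\[
\|w\|_{L^4(0,1;L^{12})}\le C\bigl(\|(w,\partial_tw)(0)\|_{H^1\times L^2}+\|(\partial_t^2-\Delta)w\|_{L^1(0,1;L^2)}\bigr),
\]
which holds on $\T^3$ by finite propagation speed. Applied to the first component of $Z-Z^L$, it gives $\|u\|_{L^4L^{12}}\le CM_0^3$. We conclude with
\[
\|u^3\|_{H^{1/2}}\le C\|u^3\|_{W^{1,3/2}}\le C\|u\|_{L^{12}}^2\|u\|_{H^1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:inv}
There is a $P_1$-invariant measure on $\HH_G$. For every $\varepsilon>0$ there is a set $\mathcal K\subset\HH_G^\infty$, compact in $\HH$, with the following properties.
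\begin{enumerate}
\item[(a)] $\mu(\mathcal K)\ge1-\varepsilon$ for every $P_1$-invariant measure $\mu$ on $\HH_G$.
\item[(b)] If $O\supset\mathcal K$ is open and $\mathcal B\subset\HH_G$ is bounded, there is $N$ such that
$N^{-1}\sum_{n<N}P_n(z,O^c)\le2\varepsilon$ for all $z\in\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $R_k=Z_{k+1}-S(1)Z_k$, we have
\begin{equation}\label{eq:split}
Z_n=S(n)z+\sum_{k<n}S(n-1-k)R_k.
\end{equation}
By Lemma~\ref{lem:smooth} and \eqref{eq:energy}, the $\HH^{1/2}$ norm of the sum has a moment of order $1/7$, bounded uniformly in $n$ and $z\in\mathcal B$. The first term decays uniformly in $\HH$. Thus, if $z_j\in\mathcal B$ and $N_j\to\infty$, the measures $N_j^{-1}\sum_{n<N_j}P_n(z_j,\cdot)$ have a weakly convergent subsequence. Its limit is $P_1$-invariant by the Feller property.

Now let $Z_0$ have a $P_1$-invariant law $\mu$. Then $\E M_0\le C$. Suppose that $\E M_s^p\le C$ for some $p\in(0,1]$. Letting $n\to\infty$ in \eqref{eq:split} and using lower semicontinuity gives $\int\|z\|_{s+1/2}^{p/7}\dd\mu\le C$. Lemma~\ref{lem:smooth} then gives $\E M_{s+1/2}^{p/7}\le C$. The constants do not depend on $\mu$. Hence (a) holds with $\mathcal K=\{z\in\HH_G:\|z\|_k\le\varrho_k\text{ for all }k\in\mathbb N\}$ and suitable radii $\varrho_k$.

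If (b) failed, the first paragraph would produce a $P_1$-invariant measure giving mass at least $2\varepsilon$ to the closed set $O^c$. This contradicts (a).
\end{proof}

\section{Lie brackets and conditional nondegeneracy}\label{sec:brackets}

From now on all states belong to $\HH_G$. In this section the time interval is $[0,1]$.

\subsection{Noise coordinates and linearization}
For each $n\ge1$ we split the noise into a parameter $\xi$ and a finite-dimensional coordinate $y$.

Under (B), write the Gaussian part of $L$ as $\Sigma^{1/2}W$, and fix an orthonormal basis $(h_j)$ of $L^2(0,1;\R^m)$. Let $y=(\int h_j\cdot\dd W)_{j\le n}$ and $\xi=L-\sum_{j\le n}y_j\Sigma^{1/2}\int_0^\cdot h_j$. Given $\xi$, the vector $y$ is standard normal.

Otherwise (J) holds. Let $y=(t_1,\dots,t_d)$ list the times of the jumps larger than $1/n$. Let $\xi$ consist of $d$, the values of these jumps in chronological order, and the process obtained by removing them. Given $\xi$, the vector $y$ is uniform on $\{0<t_1<\dots<t_d<1\}$.

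Write $Z_1=\Phi(z,\xi,y)$. Let $J_{s,t}$ be the evolution family on $\HH_G$ generated by $D\sX(Z_t)=\bA+D\cN(Z_t)$. The bounded operator $D\cN(Z_t)$ depends only on $u_t$, so it is continuous in $t$. In particular, $\partial_tJ_{t,1}\rho=-J_{t,1}D\sX(Z_t)\rho$ for smooth $\rho$.

\begin{lemma}\label{lem:C1}
The map $(z,y)\mapsto\Phi(z,\xi,y)$ is $C^1$, and $\partial_z\Phi-S(1)$ is compact. The range $\mathcal R_n$ of $\partial_y\Phi$ is spanned by
\[
\int_0^1J_{t,1}\bQ\Sigma^{1/2}h_j(t)\dd t\quad(j\le n),\qquad\text{respectively}\qquad J_{t_i,1}\bB\Delta L_{t_i}\quad(i\le d).
\]
In particular, $\mathcal R_n$ increases with $n$.
\end{lemma}

\begin{proof}
Put $\bar L_t=\int_0^tL_s\dd s$ and $X=Y-\bB\bar L$. By \eqref{eq:Y},
\[
\dot X=\bA X+\bA\bB\bar L+\cN(X+\bB\bar L).
\]
The mild form is a polynomial equation in $(X,z,\bar L)\in C([0,1];\HH_G)\times\HH_G\times L^3(0,1;\R^m)$. Its derivative in $X$ is the identity minus a Volterra operator, hence invertible. By the implicit function theorem, $X$ is smooth in $(z,\bar L)$ near every solution.

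The map $y\mapsto(\bar L,\bar L_1,L_1)$ is affine under (B). Under (J) it is $C^1$, because $s\mapsto(\cdot-s)_+$ is $C^1$ into $L^3$, with derivative $-\one_{(s,1]}$. Thus $Z_1=X_1+\bB\bar L_1+\bQ L_1$ is $C^1$. Variation of constants gives the stated vectors. Indeed, the derivative of $X+\bB\bar L$ in $t_i$ solves the linearized equation after time $t_i$, starting from $-\bB\Delta L_{t_i}$.

Multiplication by $u_t^2\in L^3$ is compact from $H^1$ to $L^2$, as one sees by approximating $u_t^2$ by bounded functions. By dominated convergence,
\[
J_{0,1}-S(1)=\int_0^1S(1-t)D\cN(Z_t)J_{0,t}\,\dd t
\]
maps weakly null sequences to null sequences.
\end{proof}

The rest of the section proves the following statement.

\begin{proposition}\label{prop:dense}
For every $z\in\HH_G^\infty$, the space $\bigcup_n\mathcal R_n$ is almost surely dense in $\HH_G$.
\end{proposition}

\subsection{Vector fields annihilated by an adjoint solution}

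\begin{lemma}\label{lem:poly}
Almost every path of $L$ has the following property. Let $p_t(y)$ be a polynomial in $y\in\R^m$, of bounded degree, whose coefficients are Lipschitz in $t$. If $p_t(L_t)=0$ for all $t\in(0,1)$, then all coefficients vanish.
\end{lemma}

\begin{proof}
By induction on the degree, it suffices to prove that $\nabla p_t(L_t)=0$ for all $t$. Suppose not. After scaling $p$, the vector $n=\nabla p_{t_0}(L_{t_0})$ has length one for some $t_0$. Given $\epsilon>0$, right continuity provides an interval to the right of $t_0$ on which
\[
|n\cdot(L_t-L_s)|\le\epsilon|L_t-L_s|+C|t-s|.
\]
Under (J), letting $s\uparrow t$ contradicts \eqref{eq:jumps} if $\epsilon<c_0/2$.

Under (B), sum the squares along a fixed subsequence of dyadic partitions, chosen so that the quadratic variations converge almost surely on all dyadic intervals. This gives $\dd[n\cdot L]\le2\epsilon^2\dd\operatorname{tr}[L]$ on the interval. Comparing absolutely continuous parts gives $n\cdot\Sigma n\le2\epsilon^2\operatorname{tr}\Sigma$, which is false for small $\epsilon$.
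\end{proof}

The continuous polynomial maps of the Fr\'echet space $\HH_G^\infty$ into itself form a Lie algebra, with $[F_1,F_2]=DF_2\,F_1-DF_1\,F_2$. For a polynomial map $u\mapsto f(u)$, possibly constant, set
\[
\sV_f(u,v)=(0,f(u)),\qquad \sW_f=[\sV_f,\sX].
\]
Let $\mathfrak g$ be the Lie algebra generated by $\sX,\sV_{q_1},\dots,\sV_{q_m}$.

Fix a path as in Lemma~\ref{lem:poly}, an initial state in $\HH_G^\infty$, and a continuous linear functional $\phi$ on $\HH_G$. Put $\phi_t=\phi\circ J_{t,1}$. Let $\mathfrak I$ be the space of polynomial fields $F$ such that $\phi_t(F(Z_t))=0$ for all $t\in(0,1)$.

\begin{lemma}\label{lem:ideal}
One has $[\mathfrak g,\mathfrak I]\subset\mathfrak I$.
\end{lemma}

\begin{proof}
Let $F\in\mathfrak I$. By Proposition~\ref{prop:wp}, the polynomial $p_t(y)=\phi_t(F(Y_t+\bQ y))$ has Lipschitz coefficients. By Lemma~\ref{lem:poly}, it vanishes identically. Differentiating in $y_j$ at $y=L_t$ gives $[\sV_{q_j},F]\in\mathfrak I$. For almost every $t$ and all $y$,
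\[
0=\partial_tp_t(y)=\phi_t\bigl(DF(Y_t+\bQ y)\sX(Z_t)-D\sX(Z_t)F(Y_t+\bQ y)\bigr).
\]
Taking $y=L_t$ and using right continuity gives $[\sX,F]\in\mathfrak I$. The Jacobi identity extends the conclusion from the generators to all of $\mathfrak g$.
\end{proof}

\subsection{Extraction of the Laplacian}
Let $E$ be the space of real-analytic $e\in H_G$ with $\sV_e\in\mathfrak g$. Let $E^2$ be the span of the products of two elements of $E$. Fix a nonzero profile $q$ among the $q_j$. Direct computation gives
\begin{equation}\label{eq:br1}
\sW_f=\bigl(f,\,-\Gamma f-Df\,v\bigr),\qquad [\sW_f,\sV_h]=\sV_{Dh\,f+Df\,h}.
\end{equation}
For $e\in E$, set
\[
\sT_e=[\sW_e,\sX]=\bigl(-\Gamma e,\ \Gamma^2e-Ae-3a\Pi(u^2e)\bigr).
\]
Then, for $e,e',e''\in E$,
\begin{equation}\label{eq:br2}
\begin{gathered}
{}[\sW_{e'},\sT_e]=-6a\sV_{\Pi(uee')},\qquad
[\sW_{e''},\sV_{\Pi(uee')}]=\sV_{\Pi(ee'e'')},\\
[\sT_e,\sV_{\Pi(ue'e'')}]=-\sV_{\Pi(e'e''\Gamma e)}.
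\end{gathered}
\end{equation}
Consequently $\Pi(ee'e'')\in E$. If $\gamma_1>0$, then also $\Pi(e'e''\Delta e)\in E$.

\begin{lemma}\label{lem:Etilde}
There is a linear space $\widetilde E$ of real-analytic periodic functions which contains every $q_j$, is closed under products of three elements, and satisfies
\[
q^6\Delta\widetilde E\subset\widetilde E,\qquad q\widetilde E\subset E^2.
\]
\end{lemma}

\begin{proof}
\emph{Model} (II). Take $\widetilde E=E$. Only the inclusion $q^6\Delta E\subset E$ for $\gamma_1=0$ needs proof. In that case $\sT_e+\gamma_0\sW_e=-\sV_{n_e}$, where $n_e(u)=Ae+3au^2e$. For $r\in E^2$, the second identity in \eqref{eq:br1}, applied to $f=ru$ and $h=n_e$, produces
\[
Dh\,f+Df\,h=rAe+9au^2re.
\]
Subtracting $3n_{re}$ removes the dependence on $u$ and leaves $rAe-3A(re)\in E$. Since $re\in E$, it follows that
\[
e_j:=3\Delta(q^{2j}e)-q^{2j}\Delta e\in E,\qquad j\ge1.
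\]
Where $q\ne0$, the quotient $q^{-2j}e_j$ is a polynomial in $j$ of degree at most two. Its value at $j=0$ is $2\Delta e$. Hence
\[
2q^6\Delta e=3q^4e_1-3q^2e_2+e_3\in E.
\]

\emph{Model} (I). Write $\langle\cdot\rangle$ for the mean over $\T^3$. For $r\in E^2$, define the functional $\lambda_r(e)=\langle re\rangle$ on $E$.

Suppose first that all $\lambda_r$ vanish. Then $E$ is closed under triple products, and we take $\widetilde E=E$. For $e\in E$, the function
\[
\Pi(q^4\Delta e)-q^2\Pi(q^2\Delta e)=\langle q^2\Delta e\rangle\,q^2-\langle q^4\Delta e\rangle
\]
belongs to $E$, so it equals $\langle q^2\Delta e\rangle\Pi q^2$. Applying $\lambda_{q^2}$ gives $\langle q^2\Delta e\rangle\langle(\Pi q^2)^2\rangle=0$. Since $q$ is continuous, nonzero and of mean zero, $q^2$ is not constant. Thus $\langle q^2\Delta e\rangle=0$, and $q^2\Delta e\in E$.

Suppose next that some $\lambda_r$ is nonzero. We claim that $E\subset E^2$. The identity
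\[
e'\Pi(re)-e\Pi(re')=\lambda_r(e')e-\lambda_r(e)e'
\]
shows that $\ker\lambda_r\subset E^2$ whenever $\lambda_r\ne0$. If the claim fails, all these kernels equal $E\cap E^2$. Each $k\in E\cap E^2$ then satisfies $\langle k^2\rangle=\lambda_k(k)=0$. So $E$ is one-dimensional, and $\Pi q^3$ is a multiple of $q$. Then $q$ takes finitely many values, which is impossible.

The claim implies that $\widetilde E=E\oplus\R$ is an algebra. It contains $q^2\Delta e$ for every $e\in E$, and $q\widetilde E\subset E^2$.
\end{proof}

Let $\cA$ be the set of real-analytic periodic functions $f$ such that $q^kf\in\widetilde E$ for some odd $k\ge1$, and hence for all larger odd $k$. This is an algebra containing $1$ and every $qq_j$. Moreover,
\begin{equation}\label{eq:lapalg}
\Delta\cA\subset\cA.
\end{equation}
Indeed, $q^{-k}\Delta(q^kf)$ is a polynomial in $k$ of degree at most two, equal to $\Delta f$ at $k=0$. Thus $\Delta f$ is a linear combination of its values at three large odd integers $k$. For each of these, $q^6\Delta(q^kf)\in\widetilde E$.

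\subsection{Rigidity of algebras preserved by the Laplacian}
Write $x\sim x'$ if $f(x)=f(x')$ for all $f\in\cA$.

\begin{lemma}\label{lem:rigid}
There is a nonzero $\chi\in\cA$ with $\chi\ge0$ and the following property. If $x\sim x'$ and $\chi(x)\ne0$, then some isometry $\sigma$ of $\R^3$ satisfies $\sigma x=x'$ and $f\circ\sigma=f$ for all $f\in\cA$.
\end{lemma}

\begin{proof}
\emph{Step 1: equivalent points issue equivalent lines.}
By \eqref{eq:lapalg}, $\cA$ contains $\nabla f\cdot\nabla h$ whenever it contains $f$ and $h$. Put $p_n(f,h)=D^nf[\nabla h,\dots,\nabla h]$. Since $D^2h\,\nabla h=\frac12\nabla|\nabla h|^2$,
\[
p_{n+1}(f,h)=\nabla h\cdot\nabla p_n(f,h)-\frac{\dd}{\dd\tau}\Big|_{\tau=0}p_n\Bigl(f,h+\frac\tau2|\nabla h|^2\Bigr).
\]
The expression being differentiated is polynomial in $\tau$. By induction, $p_n(f,h)\in\cA$ for all $n$. Comparing Taylor series, we obtain
\begin{equation}\label{eq:lines}
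x\sim x'\quad\Longrightarrow\quad f\bigl(x+t\nabla h(x)\bigr)=f\bigl(x'+t\nabla h(x')\bigr)\qquad(f,h\in\cA,\ t\in\R).
\end{equation}

\emph{Step 2: the gradients span a fixed subspace.}
Let $\mathcal H(x)=\{\nabla h(x):h\in\cA\}$, and let $k$ be its maximal dimension. Choose $h_1,\dots,h_k\in\cA$ such that $\chi=\det(\nabla h_i\cdot\nabla h_j)$ is not identically zero. If $k=0$, take $\chi=1$.

Fix $x$ with $\chi(x)\ne0$, and let $\eta\perp\mathcal H(x)$. Near $x$, the common level set of $h_1,\dots,h_k$ is a manifold with tangent spaces $\mathcal H^\perp$. It therefore contains a smooth curve $x(s)\sim x$ with $x(0)=x$ and $\dot x(0)=\eta$. Fix $h\in\cA$, and put $w(s)=\nabla h(x(s))$ and $M=D^2h(x)$, so that $\dot w(0)=M\eta$. By \eqref{eq:lines}, $f(x(s)+tw(s))$ does not depend on $s$. With $x_t=x+tw(0)$, its first two derivatives at $s=0$ give
\begin{gather*}
\nabla f(x_t)\cdot(\eta+tM\eta)=0,\\
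D^2f(x_t)[\eta+tM\eta,\eta+tM\eta]+\nabla f(x_t)\cdot\bigl(\ddot x(0)+t\ddot w(0)\bigr)=0.
\end{gather*}
Linear flows on the torus are recurrent, so $x_t\to x$ in $\T^3$ along some sequence $t\to\infty$. Dividing by $t$ and by $t^2$ respectively, we find
\[
\nabla f(x)\cdot M\eta=0,\qquad D^2f(x)[M\eta,M\eta]=0\qquad(f\in\cA).
\]
The first identity says that $M$ preserves $\mathcal H(x)^\perp$. The second, with $f=h$, says that $\eta\cdot M^3\eta=0$ on this space. As $M$ is symmetric, it vanishes on $\mathcal H(x)^\perp$, and its range lies in $\mathcal H(x)$.

Thus the derivatives of the frame $\nabla h_1,\dots,\nabla h_k$ lie in its span, and $\mathcal H$ is locally constant on $\{\chi\ne0\}$. By analyticity, all gradients at all points lie in one $k$-dimensional space $\mathcal H$. Hence every $f\in\cA$ is invariant under translations by $\mathcal H^\perp$.

\emph{Step 3: the isometry.}
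Let $x\sim x'$ and $\chi(x)\ne0$. Then $|\nabla h(x)|=|\nabla h(x')|$ for all $h\in\cA$. So $\nabla h(x)\mapsto\nabla h(x')$ is a well-defined orthogonal map of $\mathcal H$. Extend it by the identity on $\mathcal H^\perp$ to an orthogonal matrix $R$. By \eqref{eq:lines}, the map $\sigma(y)=x'+R(y-x)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:total}
If $\psi\in H_G$ is orthogonal to $q^2\widetilde E$ in $L^2$, then $\psi=0$.
\end{lemma}

\begin{proof}
Let $f\in\cA$. Then $\int q^kf\psi=0$ for all large odd $k$. For such a $k$, the measure $q^kf\psi\,\dd x$ annihilates all polynomials in $q^2$, and hence all bounded Borel functions of $q^2$. Testing with $q^{1-k}\one_{|q|>\tau}$ and letting $\tau\to0$ gives $\int qf\psi=0$.

Let $w\in H_G$ be smooth. An isometry $\sigma$ from Lemma~\ref{lem:rigid} preserves $q^2$ and every $qq_j$. By analyticity, $q\circ\sigma=\varsigma q$ for a fixed sign $\varsigma$, and then $(\sigma,\varsigma)\in G$. Hence $\sigma$ preserves $qw$. It follows that the continuous function $\chi qw$ is constant on every equivalence class of $\sim$. By the Stone--Weierstrass theorem, it lies in the uniform closure of $\cA$. Therefore $\int\chi q^2w\psi=0$. Let $w\to\psi$ in $L^2$. Since $\chi q^2>0$ almost everywhere, we get $\psi=0$.
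\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $\phi$ annihilate every $\mathcal R_n$. We first show that $\sW_q\in\mathfrak I$. Under (B), Lemma~\ref{lem:C1} gives $\sV_q\in\mathfrak I$, and Lemma~\ref{lem:ideal} applies. Under (J), the continuous covector $t\mapsto\phi_t\circ\bB$ annihilates $\Delta L_t$ at every jump time. It vanishes identically by \eqref{eq:jumps}, and $\sW_q=(q,-\Gamma q)$ lies in the range of $\bB$.

Lemma~\ref{lem:ideal} now gives $\sT_q\in\mathfrak I$. By \eqref{eq:br2}, $\sV_{\Pi(qr)}\in\mathfrak I$ for every $r\in E^2$. Represent the functional $e\mapsto\phi_t(0,e)$ by $\psi_t\in H_G$. Since $q\widetilde E\subset E^2$, Lemma~\ref{lem:total} gives $\psi_t=0$. So $\sV_e\in\mathfrak I$ for every smooth $e\in H_G$, and hence $\sW_e\in\mathfrak I$. This shows that $\phi_t(e,0)=0$ as well. Thus $\phi_t=0$, and letting $t\to1$ gives $\phi=0$.
\end{proof}

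\section{Finite-dimensional control and coupling}\label{sec:control}

\subsection{Contraction on one time step}

\begin{lemma}\label{lem:step}
Let $z_0\in\HH_G^\infty$ and $\varepsilon>0$. There are $r,C>0$ and a set $\mathcal G$ of paths on $[0,1]$, with $\PP(L\in\mathcal G)\ge1-\varepsilon$, such that the following holds. For $z,z'$ in the ball $B(z_0,2r)$ of $\HH_G$, there is a coupling $(L,L')$ of two copies of the noise, measurable in $(z,z')$, such that outside a failure event of probability at most $C\|z-z'\|$,
\[
\|Z_1-Z_1'\|\le e^{-\kappa}\|z-z'\|\quad\text{if }L\in\mathcal G,\qquad L'=L\quad\text{if }L\notin\mathcal G.
\]
\end{lemma}

\begin{proof}
Let $\pi_n$ be the orthogonal projection onto $\mathcal R_n$, for the initial state $z_0$. Choose a bounded linear map $K:\HH_G\to\R^{\dim y}$ such that $\partial_y\Phi\,K=-\pi_n(\partial_z\Phi-S(1))$. By Lemma~\ref{lem:C1} and Proposition~\ref{prop:dense}, the operator $(I-\pi_n)(\partial_z\Phi-S(1))$ tends to zero in norm almost surely. Since $\|S(1)\|\le e^{-2\kappa}$, we can fix $n$ so that, with probability greater than $1-\varepsilon$, some $K$ satisfies
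\begin{equation}\label{eq:resid}
\|\partial_z\Phi+\partial_y\Phi\,K\|<e^{-\kappa}.
\end{equation}
For fixed $\xi$, this condition is open in $(z,y,K)$.

Enumerate all triples consisting of a dyadic cube, an operator $K$ from a countable dense family, and a rational radius $\rho$. Call a triple admissible for $\xi$ if the $\rho$-neighbourhood of the cube lies in the domain of $y$, and the norm in \eqref{eq:resid} is at most $e^{-\kappa}$ on this neighbourhood for all $z\in B(z_0,\rho)$. Admissibility is a measurable condition on $\xi$. If we keep a sufficiently long finite part of the list, then $y$ belongs to an admissible cube with probability at least $1-\varepsilon$. Let $\mathcal G$ be this event.

For each $\xi$, retain the maximal admissible cubes $\mathcal C_i$, each with its first admissible operator $K_i$. These cubes are disjoint. Define $\Psi(\xi,y)=(\xi,y+K_i(z'-z))$ for $y\in\mathcal C_i$, and let $\Psi$ be the identity elsewhere. For small $r$, integration along a segment gives
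\[
\|\Phi(z',\Psi(\xi,y))-\Phi(z,\xi,y)\|\le e^{-\kappa}\|z-z'\|\qquad\text{on }\mathcal G.
\]
The conditional density of $y$, multiplied by $\one_{\mathcal C_i}$, has bounded variation. The list of cubes and operators is finite. Hence the law of $\Psi(\xi,y)$ is within $C\|z-z'\|$ of the law of $(\xi,y)$ in total variation. Let $L'$ be given by a maximal coupling of these two laws, and define failure as the event that its coordinates differ from $\Psi(\xi,y)$.
\end{proof}

\subsection{Iteration of the coupling}
We shall use the next construction for two Lyapunov functions, so we state it in a general form. Let $U\ge0$ be continuous and bounded on bounded sets, with bounded sublevel sets. Let $\zeta_n\ge0$ be a fixed function of $Z_n$ and of the noise increments on $[n,n+1]$. Assume that $\sup_z\E_z(\zeta_0-M)_+\to0$ as $M\to\infty$, and that
\begin{equation}\label{eq:pair}
U(Z_{n+1})\le\beta U(Z_n)+\zeta_n,\qquad d_{n+1}\le e^{\Lambda_n+\Lambda'_n}d_n\quad\text{for equal noises}.
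\end{equation}
Here $\beta<1$, $d_n=\|Z_n-Z_n'\|$ and $\Lambda_n=C_0(U(Z_n)+\zeta_n)$. Primes refer to the second solution. By Proposition~\ref{prop:wp}, the choice $U=V$ is allowed.

Put $C_1=C_0(1+(1-\beta)^{-1})$. Inserting $\zeta_n\le M+(\zeta_n-M)_+$ in the first inequality of \eqref{eq:pair} and summing, we get
\begin{equation}\label{eq:excess}
\sum_{n<\ell}(\Lambda_n-C_1M)_+\le C_1\Bigl(U(z)+\sum_{n<\ell}(\zeta_n-M)_+\Bigr).
\end{equation}
Set $\eta=\kappa/100$ and $b=2C_1$. We make the following choices, in this order.
\begin{enumerate}
\item Choose $M$ with $b\sup_z\E_z(\zeta_0-M)_+\le\eta$. Put $K_0=\kappa+2C_1M$ and $\varepsilon=\eta/K_0$. Choose $R$ with $C_0R\ge C_1M+K_0$.
\item Cover the set $\mathcal K$ of Proposition~\ref{prop:inv} by finitely many balls $B(z_i,r_i)$ from Lemma~\ref{lem:step}. Let $O$ be their union, and put $r=\min_ir_i$.
\item Take $N$ from Proposition~\ref{prop:inv}(b), for $\mathcal B=\{U\le R\}$.
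\end{enumerate}

We define the \emph{controlled coupling} as follows. If $Z_n\in O$ and $d_n\le r$, apply Lemma~\ref{lem:step} on $[n,n+1]$, using the first ball that contains $Z_n$. Otherwise use equal noises. Each marginal is a solution of \eqref{eq:wave}. Let $\tau$ be the first $n$ such that $d_n>r$ or the step starting at time $n$ fails.

Let $\omega_n$ be the indicator of the event that Lemma~\ref{lem:step} is applied at step $n$ and $L\notin\mathcal G$. Define
\begin{gather*}
\alpha_n=\one_{\{U(Z_n)\le R\}}\frac1N\sum_{i<N}\one_{O^c}(Z_{n+i}),\\
\Theta_\ell=K_0N+\sum_{n<\ell}\bigl[K_0(\alpha_n+\omega_n)+b(\zeta_n-M)_++b(\zeta'_n-M)_+\bigr].
\end{gather*}

\begin{lemma}\label{lem:iterate}
For all $z,z'\in\HH_G$,
\begin{equation}\label{eq:iterate}
d_n\le d_0\exp\bigl\{-\kappa n+bU(z)+bU(z')+\Theta_n\bigr\}\qquad(n\le\tau).
\end{equation}
Uniformly in $z,z'$, we have $\E\Theta_\ell\le C+5\eta\ell$ and
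\begin{gather}
\PP(\tau=n,\ d_n\le\rho)\le C\rho\qquad(\rho\le r),\label{eq:fail}\\
\PP\Bigl(K_0\sum_{n<\ell}(\alpha_n+\omega_n)>4\eta\ell\Bigr)\le Ce^{-c\ell}.\label{eq:azuma}
\end{gather}
\end{lemma}

\begin{proof}
Let $n<\tau$. If $Z_n\in O$ and $\omega_n=0$, the step contracts by $e^{-\kappa}$. Otherwise the noises are equal. In both cases $d_{n+1}$ is at most $d_n$ times
\[
\exp\bigl\{-\kappa+K_0(\one_{O^c}(Z_n)+\omega_n)+(\Lambda_n-C_1M)_++(\Lambda'_n-C_1M)_+\bigr\}.
\]
Moreover,
\[
\sum_{n<\ell}\one_{O^c}(Z_n)\le N+\sum_{n<\ell}\bigl(\alpha_n+\one_{\{U(Z_n)>R\}}\bigr),\qquad K_0\one_{\{U(Z_n)>R\}}\le(\Lambda_n-C_1M)_+.
\]
Together with \eqref{eq:excess}, these bounds prove \eqref{eq:iterate}. Estimate \eqref{eq:fail} follows from Lemma~\ref{lem:step}.

Given the past at time $n$, the means of $\alpha_n$ and $\omega_n$ are at most $2\varepsilon$ and $\varepsilon$. This bounds $\E\Theta_\ell$. Both variables are bounded and are determined by time $n+N$. The Azuma--Hoeffding inequality, applied to each residue class of $n$ modulo $N$, gives \eqref{eq:azuma}.
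\end{proof}

\section{Unique ergodicity and mixing}\label{sec:erg}

\subsection{Joint weak irreducibility}
In this subsection and the next, $U=V$ and $\zeta_n$ is as in Proposition~\ref{prop:wp}.

\begin{lemma}\label{lem:irr}
For every $\rho>0$ there are $p>0$ and $n_0$ with the following property. Suppose that $n\ge n_0$ and $\beta^{n-n_0}\max\{V(z),V(z')\}\le1$. Then the solutions from $z$ and $z'$ with equal noises both lie in $B(0,\rho)$ at time $n$ with probability at least $p$.
\end{lemma}

\begin{proof}
We first note that $\PP(\zeta_0<\epsilon)>0$ for every $\epsilon>0$. By symmetry, $L$ is the sum of three independent processes without drift: its Gaussian part, its jumps below a small threshold, and its remaining jumps. The first is uniformly small with positive probability. So is the second, by Doob's inequality. The third vanishes on $[0,1]$ with positive probability.

By \eqref{eq:energy}, with probability at least $\frac12$ both energies are at most $1+2\E\Xi$ at time $n-n_0$. Now require $\zeta_k$ to be small during the last $n_0$ steps, with $n_0$ large.
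\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta_\ell=e^{-\kappa\ell/4}$ and
\[
\vartheta(\ell)=Ce^{-c\ell}+2\,\PP\Bigl(b\sum_{n<\ell}(\zeta_n-M)_+>2\eta\ell\Bigr).
\]
By the law of large numbers, $\vartheta(\ell)\to0$. By \eqref{eq:azuma}, $\PP(\Theta_\ell>10\eta\ell)\le\vartheta(\ell)$ for large $\ell$. In Steps 1 and 2, $\ell$ is large and even, and $V(z),V(z')\le\eta\ell/b$.

\emph{Step 1: close states stay close.}
Suppose that $d_0\le\delta_\ell$, and use the controlled coupling. On the event $\{\Theta_\ell\le10\eta\ell\}$, estimate \eqref{eq:iterate} gives $d_n\le e^{-\kappa n-\kappa\ell/8}$ for $n\le\tau\wedge\ell$. By \eqref{eq:fail}, after adjusting the constants in $\vartheta$, we obtain $\PP(d_\ell>\delta_\ell)\le\vartheta(\ell)$.

\emph{Step 2: any two states become close with a fixed probability.}
By \eqref{eq:azuma} and the strong law, there is $\ell_0$ such that, with probability at least $\frac34$, one has $\Theta_n\le10\eta(n+\ell_0)$ for all $n$. This bound is uniform in the initial states. For initial states in the unit ball, we then have $d_n\le Cd_0e^{-\kappa n/2}$ for $n\le\tau$. Summing \eqref{eq:fail}, we find $\rho>0$ such that, from any two states in $B(0,\rho)$,
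\[
\PP\bigl(d_n\le e^{-\kappa n/2}\text{ for all }n\bigr)\ge\tfrac12.
\]
Starting from $z,z'$, use equal noises for $\ell/2$ steps, and then the controlled coupling. Lemma~\ref{lem:irr} gives $\PP(d_\ell\le\delta_\ell)\ge p_0:=p/2$, where $p_0$ does not depend on $\ell$.

\emph{Step 3: iteration.}
Let $\mu$ be a $P_1$-invariant measure on $\HH_G$, and let $V(z)\le R_0$. Write $t=s+k\ell$ with $0\le s<\ell$. Start two solutions from the laws $P_s^*\delta_z$ and $\mu$. On each of $k$ consecutive blocks of length $\ell$, use Step 1 if the current distance is at most $\delta_\ell$, and Step 2 otherwise. The probabilities $\pi_j=\PP(d_{j\ell}>\delta_\ell)$ satisfy
\[
\pi_{j+1}\le(1-p_0)\pi_j+\vartheta_1(\ell),\qquad
\vartheta_1(\ell)=\vartheta(\ell)+2\,\PP\bigl(C(R_0+\Xi)>\eta\ell/b\bigr).
\]
Consequently,
\begin{equation}\label{eq:master}
\|P_t^*\delta_z-\mu\|_{\rm BL}\le\delta_\ell+2(1-p_0)^k+2\vartheta_1(\ell)/p_0.
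\end{equation}
Letting $t\to\infty$ and then $\ell\to\infty$ proves \eqref{eq:conv} with $\mu_*=\mu$. In particular, $\mu$ is the only $P_1$-invariant measure on $\HH_G$. Each $P_s^*\mu$ is also $P_1$-invariant, so $\mu$ is invariant under the whole semigroup. The e-property follows from \eqref{eq:conv} for large times and from \eqref{eq:lip} for bounded times.

\emph{Step 4: regularity.}
By Proposition~\ref{prop:inv}(a), $\mu_*(\HH_G^\infty)=1$. Let $\pi:\HH_G\to\R^N$ be a continuous linear surjection, and let $z\in\HH_G^\infty$. By Proposition~\ref{prop:dense}, almost surely $\pi\mathcal R_n=\R^N$ for some $n$. On the event where this holds for a given $n$, the $C^1$ map $y\mapsto\pi\Phi(z,\xi,y)$ is a submersion at $y$. Since $y$ has a conditional density, $\pi Z_1$ almost surely avoids any given null set. It remains to integrate over $z$ with respect to $\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
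Doob's inequality gives $\PP(\zeta_0>x)\le Ce^{-cx^{1/4}}$. The same bound holds for $\Xi$, since $\Xi>x$ forces $\zeta_j>cx\beta^{-j/2}$ for some $j$. Truncating the $\zeta_n$ at $\ell^{4/5}$ and using Bernstein's inequality, we get $\vartheta_1(\ell)\le C_{R_0}e^{-c\ell^{1/5}}$. Take $\ell$ of order $t^{5/6}$ in \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
If $G$ is trivial, then $\HH_G=\HH$, and (ii) follows from Theorem~\ref{thm:main}. Conversely, (ii) forces $\HH_G=\HH$, because $\HH_G$ carries $\mu_*$. Each $(\sigma,\varsigma)\in G$ then satisfies $e^{ik\cdot\sigma x}=\varsigma e^{ik\cdot x}$ for all nonzero $k\in\mathbb Z^3$. Comparing $k$ with $2k$ gives $\varsigma=1$. It follows that $\sigma$ is a lattice translation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $(\sigma,\varsigma)\in G$, with $\sigma x=Rx+w$. The four terms of $q_1$ belong to the distinct eigenvalues $1,2,3,4$ of $-\Delta$, so each term has this symmetry. For the first three wave vectors $k_i$, we get $R^{T}k_i=\pm k_i$ and $e^{ik_i\cdot w}=\varsigma$. These vectors form a basis of $\mathbb Z^3$ and have nonzero mutual inner products. Hence $R=\pm I$. Since $e^{2iw_1}=1$, the last term gives $\cos(\pm2x_1+1)=\varsigma\cos(2x_1+1)$. This forces $R=I$ and $\varsigma=1$, and then $w\in2\pi\mathbb Z^3$.
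\end{proof}

\subsection{Exponential rate}

\begin{lemma}\label{lem:exp}
Under the hypotheses of Theorem~\ref{thm:rate}(b), there is a pair $(U,\zeta_n)$ as in \eqref{eq:pair}, with $U\le1+V$ and $\sup_z\E_ze^{c\zeta_0}<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $U_0=(1+V)^{1/2}$. The first two derivatives of $y\mapsto U_0(z+\bQ y)$ are bounded uniformly in $z$. Apply It\^o's formula to spectral projections of $Z$ and pass to the limit. With the dissipation computed in Proposition~\ref{prop:wp}, this gives
\[
\dd U_0(Z)\le\bigl(C-cU_0(Z)\bigr)\dd t+\dd\mathcal M.
\]
The martingale satisfies $\dd\langle\mathcal M^c\rangle\le C\dd t$ and $|\Delta\mathcal M|\le C|\Delta L|$. The exponential moment of $\nu$ therefore gives $\E e^{\theta\mathcal M_1}\le C$ for small $|\theta|$. By Doob's inequality, $\hat\zeta=C+C\sup_{t\le1}|\mathcal M_t|$ has an exponential moment, uniformly in $z$. Moreover,
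\[
U_0(Z_t)\le e^{-ct}U_0(z)+\hat\zeta\qquad(t\le1).
\]

If $L$ is Brownian, then $\hat\zeta$ has Gaussian tails. We take $U=U_0^2$ and $\zeta_0=C\hat\zeta^2$, and use \eqref{eq:lip}.

If $\gamma_1>0$, we take $U=U_0$ and $\zeta_0=\hat\zeta$. This requires a sharper form of \eqref{eq:lip}. For equal noises, put $(h,k)=Z-Z'$ and $\lambda=\sup_{t\le1}(U_0(Z_t)+U_0(Z'_t))$. Since $\|u\|_{L^4}^2\le CU_0(Z)$,
\[
|(u^3-u'^3,k)|\le C\lambda\|h\|_{H^1}\|k\|_{H^1}.
\]
The weighted energy $\mathcal E=\lambda(Ah,h)+(k,k)$ thus satisfies
\[
\dot{\mathcal E}\le-2\gamma_1(Ak,k)+C\lambda\|h\|_{H^1}\|k\|_{H^1}\le C\lambda^2(Ah,h)\le C\lambda\mathcal E.
\]
Hence $d_1\le e^{C\lambda}d_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Use the controlled coupling built from Lemma~\ref{lem:exp}. Write $\mathcal U=U(z)+U(z')$, and define
\[
\varrho(z,z')=\|z-z'\|e^{2b\,\mathcal U},\qquad D=\min\{1,(\varrho/\delta_*)^\theta\},
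\]
where $\theta,\delta_*\in(0,1)$ will be chosen below. A subscript $n$ denotes evaluation at $(Z_n,Z'_n)$.

If $\beta^\ell\le\frac12$, then \eqref{eq:pair} and \eqref{eq:iterate} give $\varrho_\ell\le\varrho_0e^{X}$ on $\{\tau\ge\ell\}$, where
\[
X=-\kappa\ell+\Theta_\ell+2b\sum_{n<\ell}\beta^{\ell-1-n}(\zeta_n+\zeta'_n).
\]
Fix $\ell$ so large that $\E X\le-1$. The variables $|X|$ and $\Theta_\ell$ have exponential moments, uniformly in $z,z'$. Hence $\E e^{\theta X}\le1-\theta/2$ for small $\theta$.

We also have $d_n\le\varrho_0e^{\Theta_\ell}$ for $n\le\tau\wedge\ell$. So, if $\varrho_0\le\min\{r^2,1\}$, then \eqref{eq:fail} gives
\[
\PP(\tau<\ell)\le\PP\bigl(e^{\Theta_\ell}>\varrho_0^{-1/2}\bigr)+C\ell\varrho_0^{1/2}\le C\varrho_0^{c}.
\]
Choose $\theta\le c$, and then $\delta_*$ small. It follows that $\E D_\ell\le(1-\theta/4)D_0$ whenever $D_0<1$. Since $D\le1$, we have $\E D_\ell\le D_0$ in every case. The contraction bound therefore persists at all multiples of $\ell$.

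By \eqref{eq:pair}, there is $K$ such that $\E\,\mathcal U_n\le\frac14\mathcal U_0+K$ for all large $n$ and every coupling. By Lemma~\ref{lem:irr}, we can fix such an $n$, divisible by $\ell$, for which equal noises give $\E D_n\le1-p_1$ whenever $\mathcal U_0\le4K$, with $p_1>0$.

Use the controlled coupling if $D_0<1$, and equal noises otherwise. Put $\widetilde D=(D(1+\epsilon\,\mathcal U))^{1/2}$. By the Cauchy--Schwarz inequality,
\[
(\E\widetilde D_n)^2\le\E D_n\,\bigl(1+\tfrac\epsilon4\mathcal U_0+\epsilon K\bigr).
\]
If $D_0<1$ or $\mathcal U_0\le4K$, the right side is at most $(1-\min\{\theta/4,p_1\})(1+\epsilon K)\widetilde D_0^2$. Otherwise it is at most $\frac{1+2\epsilon K}{1+4\epsilon K}\widetilde D_0^2$. For small $\epsilon$, both factors are less than one. Thus $\E\widetilde D_{kn}$ decays geometrically in $k$.

Finally, $\min\{1,\|z-z'\|\}\le\widetilde D\le1+\mathcal U$. Write $t=s+kn$ with $0\le s<n$, and start the coupling from $P_s^*\delta_z$ and $\mu_*$. The initial mean of $\mathcal U$ is at most $C(1+\|z\|^4)$, and the theorem follows.
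\end{proof}

\end{document}
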